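# Optimal cup products on locally profinite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki constructed a locally profinite set of cardinality $\aleph_{2n-1}$ with $n$ first cohomology classes whose product is nonzero, and asked whether this cardinality is optimal. We prove in ZFC that the optimal cardinality is $\aleph_n$. More generally, the cohomology ring of every countable simplicial complex of dimension at most $n$ embeds in that of a locally profinite set of cardinality $\aleph_n$. At $\aleph_\omega$ we obtain non-nilpotent first cohomology classes, and a Boolean ring that is not descendable over the invariants of an involution. We also prove that sheaves on profinite sets of weight $<\kappa$ do not form a hypercomplete $\infty$-topos when $\kappa>\aleph_\omega$.

## 1. Introduction

A *locally profinite set* is a locally compact, totally disconnected Hausdorff space. Equivalently, it is a profinite set with one point removed. Cohomology means sheaf cohomology, and we work in ZFC.

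### Previous results

The cohomology of these spaces was studied by Pierce [P] and Wiegand [W]. Aoki [A, Theorem 2.8] found a locally profinite set of cardinality $\aleph_n$ with $H^n(-;\mathbf F_2)\ne0$. His main theorem [A, Theorem 2.12] gives a nonzero product of $n$ classes in $H^1(-;\mathbf F_2)$ on a space of cardinality $\aleph_{2n-1}$. Each of these classes has square zero. He asked whether the cardinality or weight is optimal [A, Question 2.14]. Schachner computed further cohomology groups of Aoki's spaces and recorded this question as unresolved [S, §6]. To my knowledge, $\aleph_{2n-1}$ is the best previous bound.

A ring map $A\to B$ with homotopy fibre $I$ is *descendable of index $\le m$* if the map $I^{\otimes_A m}\to A$ from the derived tensor power is null. Aoki [A] and Zelich [Z1] independently found faithfully flat maps that are not descendable of any index. Zelich [Z2] also realized finite indices with optimal cardinality bounds among commutative rings. His products lie in Ext groups of flat modules, rather than in the cohomology ring of a locally profinite set.

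Finally, let $\mathsf{PFin}_\kappa$ be the site of profinite sets of weight $<\kappa$, with topology generated by finite jointly surjective families. Aoki records as open, for every $\kappa>\aleph_0$, whether $\operatorname{Shv}(\mathsf{PFin}_\kappa)$ is hypercomplete [A, Remark 3.18].

### New results

**Theorem 1.** *Let $K$ be a nonempty countable simplicial complex of dimension at most $n$. There is a locally profinite set $U_n(K)$ of cardinality and weight $\aleph_n$ with injections*
$$\iota\colon H^*(|K|;A)\hookrightarrow H^*(U_n(K);A)$$
*for all abelian groups $A$. They are natural in $A$ and preserve cup products and Steenrod operations.*

This answers Aoki's optimality question, for all coefficient rings and all degrees of the factors.

**Theorem 2.**

(a) *Let $d_1,\dots,d_r$ be positive integers with sum $n\ge1$. There is a locally profinite set $U$ of cardinality and weight $\aleph_n$ with classes $\eta_i\in H^{d_i}(U;\mathbf Z)$ whose product has nonzero image in $H^n(U;R)$ for every nonzero ring $R$.*

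(b) *Let $1\le n\le\omega$. There is a locally profinite set $U$ of cardinality and weight $\aleph_n$ with $2^{\aleph_n}$ classes in $H^1(U;\mathbf F_2)$ that satisfy no nonzero homogeneous polynomial relation of degree $\le n$. In particular, for finite $n$ there is a single class $w$ with $w^n\neq0$. For $n=\omega$, the classes generate a polynomial ring.*

(c) *These cardinals are optimal. If $1\le n<\omega$ and a locally profinite set $U$ has cardinality or weight $<\aleph_n$, then $H^k(U;\mathcal F)=0$ for all $k\ge n$ and all abelian sheaves $\mathcal F$. If $U$ has infinite weight $\lambda$, then $|H^1(U;\mathbf F_2)|\le2^\lambda$.*

Part (c) is standard and is included to show sharpness. Non-nilpotence gives a nondescendable cover whose fibres have at most two points.

**Theorem 3.** *There is a Boolean ring $B$ of cardinality $\aleph_\omega$ with an involution $\theta$, having exactly one fixed point on $\operatorname{Spec}B$, such that the faithfully flat map $B^\theta\to B$ is not descendable.*

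*For $1\le n<\omega$, the largest descendability index of $B^\theta\to B$, over all Boolean rings with involution of cardinality $\le\aleph_n$, is exactly $n+1$.*

The last theorem settles the hypercompleteness question above $\aleph_\omega$.

**Theorem 4.** *For every cardinal $\kappa>\aleph_\omega$, the $\infty$-topos $\operatorname{Shv}(\mathsf{PFin}_\kappa)$ is not hypercomplete.*

Thus, for these $\kappa$, hyperdescent cannot be replaced by Čech descent in the definition of $\kappa$-condensed anima. We do not settle the range $\aleph_1\le\kappa\le\aleph_\omega$, which includes the light case.

## 2. Proof of Theorem 1

The space is a closed subspace of a punctured product of one-point compactifications, of the kind used in [W, A]. The selection argument in Lemma 2.1 is a variant of those of Kuratowski [K] and Aoki. We use it to select a whole copy of the barycentric subdivision of $K$, spending one cardinal per dimension.

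### The space

Regard $K$ as its set of nonempty simplices, and give $s\in K$ the *colour*
$$c(s)=n-\dim s\in\{0,\dots,n\}.$$
Let $P$ be the set of nonempty chains in $K$ under inclusion. These are the simplices of the barycentric subdivision $K'$. A chain has at most one element of each colour. Topologize $P$ by the basic open sets
$$P_\sigma=\{\tau\in P:\tau\supseteq\sigma\}\qquad(\sigma\in P).$$

For $0\le i\le n$, let
$$D_i=\{s\in K:c(s)=i\}\times\omega_i$$
be discrete, and let $D_i^+=D_i\cup\{\infty\}$ be its one-point compactification. For $x\in\prod_iD_i^+$, let $\operatorname{supp}x$ be the set of $s$ such that $x_{c(s)}=(s,\alpha)$ for some $\alpha$. We call $\alpha$ the *label* of $s$ in $x$. Define
$$U=U_n(K)=\Big\{x\in\prod_{i=0}^nD_i^+:\operatorname{supp}x\in P\Big\}.$$

Having two incomparable simplices in the support is an open condition. So $U\cup\{(\infty,\dots,\infty)\}$ is closed in the product, and $U$ is locally profinite. Its cardinality and weight are at most $\aleph_n$. Both equal $\aleph_n$, because the points supported on a single vertex of $K$ form a discrete subspace of that size.

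The map $\pi=\operatorname{supp}\colon U\to P$ is continuous and surjective. Prescribing the labels of the elements of $\sigma$ partitions
$$U_\sigma=\pi^{-1}(P_\sigma)$$
into compact open sets. Profinite sets have no higher sheaf cohomology, so neither does $U_\sigma$.

### The map on cohomology

Let $\rho\colon|K|=|K'|\to P$ send a point to the simplex of $K'$ whose relative interior contains it. Then $\rho^{-1}(P_\sigma)$ is the open star of $\sigma$, so $\rho$ is continuous.

Fix a total order on $K$. Consider the ordered Čech complexes of the cover $(P_{\{s\}})_{s\in K}$ and of its preimages under $\rho$ and $\pi$. The nonempty finite intersections are, respectively, the sets $P_\sigma$, the open stars, and the sets $U_\sigma$.

All of these are acyclic for the constant sheaf $A$. Indeed, sections over $P_\sigma$ are the stalk at $\sigma$, open stars are contractible open subsets of a polyhedron, and $U_\sigma$ was treated above. By Leray's theorem, the three complexes compute cohomology.

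For both $P$ and $|K|$, the complex is
$$C^k=\prod_{\sigma\in P,\ |\sigma|=k+1}A.$$
Hence $\rho^*$ is an isomorphism. For $U$, the complex is
$$\widetilde C^k=\prod_{\sigma\in P,\ |\sigma|=k+1}\mathscr C(U_\sigma,A),$$
where $\mathscr C$ denotes locally constant functions. The map $\pi^*$ is induced by the inclusion $C^\bullet\subseteq\widetilde C^\bullet$ of constant functions.

Put $\iota=\pi^*\circ(\rho^*)^{-1}$. Since $\pi$ and $\rho$ are continuous maps, $\iota$ has the stated compatibilities. It remains to prove injectivity.

### Choosing labels

A *labelling* $\ell$ assigns an ordinal $\ell(s)<\omega_{c(s)}$ to each $s\in K$. Given $\ell$ and $\sigma\in P$, let $x^\sigma\in U$ be the point with support $\sigma$ and labels given by $\ell$.

**Lemma 2.1.** *For every $b\in\widetilde C^k$ there is a labelling such that*
$$b_\sigma(x^\tau)=b_\sigma(x^\sigma)$$
*whenever $\sigma\subset\tau$ are chains of sizes $k+1$ and $k+2$.*

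*Proof.* Suppose that $x\in U$ has support $\sigma$ of size $k+1$, that $s\notin\sigma$, and that $\sigma\cup\{s\}$ is a chain. Then $x_{c(s)}=\infty$. Let $x[s,\alpha]\in U_\sigma$ be obtained by replacing this coordinate with $(s,\alpha)$. Every neighbourhood of $x$ contains all but finitely many of these points. Therefore
$$E(x,s)=\{\alpha<\omega_{c(s)}:b_\sigma(x[s,\alpha])\ne b_\sigma(x)\}$$
is finite.

We choose $\ell(s)$ by induction on $\dim s$. Put $i=c(s)$. Let $Q_s$ be the set of $x$ for which $E(x,s)$ is defined and in which each proper face $t$ of $s$ occurring in the support has label $\ell(t)$.

For $x\in Q_s$, the coordinates of index $>i$ involve only faces of $s$ with prescribed labels. So there are finitely many possibilities for them. If $i>0$, there are at most $\aleph_{i-1}$ possibilities for the coordinates of index $<i$, since $K$ is countable. If $i=0$, there are no such coordinates. In either case
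$$\Big|\bigcup_{x\in Q_s}E(x,s)\Big|<\aleph_i.$$
Choose $\ell(s)<\omega_i$ outside this union.

If now $\tau=\sigma\cup\{s\}$ is as in the statement, then $x^\sigma\in Q_s$ and $x^\tau=x^\sigma[s,\ell(s)]$. This gives the required equality. ∎

Suppose that $a\in C^{k+1}$ equals $\delta b$ for some $b\in\widetilde C^k$. Choose a labelling as in the lemma, and define $b'\in C^k$ by $b'_\sigma=b_\sigma(x^\sigma)$. For a chain $\tau=\{s_0,\dots,s_{k+1}\}$ listed in the fixed total order, evaluation at $x^\tau$ gives
$$a_\tau=\sum_j(-1)^jb_{\tau\setminus\{s_j\}}(x^\tau)
=\sum_j(-1)^jb'_{\tau\setminus\{s_j\}}=(\delta b')_\tau.$$
So $a$ is already a coboundary in $C^\bullet$. This proves injectivity in positive degrees. In degree zero it follows from $C^0\subseteq\widetilde C^0$. Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

**(a)** Apply Theorem 1 to a triangulation of $S^{d_1}\times\dots\times S^{d_r}$. The product of the pulled-back orientation classes generates the top cohomology with coefficients in any ring.

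**(b)** Put $\lambda=\aleph_n$. For a finite set $F\subseteq\lambda$ and an integer $d$ with $1\le d\le n$, let $K_{F,d}$ be the $d$-skeleton of a finite triangulation of
$$\prod_{g\colon F\to\{0,1\}}\mathbf{RP}^d.$$
Let $v_g\in H^1(|K_{F,d}|;\mathbf F_2)$ come from the generator of the factor indexed by $g$. The monomials of degree $d$ in the $v_g$ are linearly independent. This holds on the product by the Künneth formula, and restriction to the $d$-skeleton is injective on $H^d$.

The space
$$U=\coprod_{F,d}U_d(K_{F,d})$$
is locally profinite, of cardinality and weight $\lambda$. In each degree its cohomology is the product of the cohomologies of the summands. For $f\colon\lambda\to\{0,1\}$, let $w_f\in H^1(U;\mathbf F_2)$ have component $\iota(v_{f|F})$ on the summand $(F,d)$.

A nonzero homogeneous polynomial of positive degree $d\le n$ involves finitely many of the $w_f$. Choose $F$ on which the corresponding functions have distinct restrictions. By Theorem 1, the polynomial has nonzero value on the summand $(F,d)$.

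**(c)** A locally profinite set of cardinality or weight at most $\aleph_m$ is a union of at most $\aleph_m$ compact open sets. We show that such a union $U$ has cohomological dimension at most $m$.

Embed $U$ as an open subset of a profinite set $X$. Global sections identify abelian sheaves on $X$ with modules over $\mathscr C(X,\mathbf Z)$; see [P]. For $V\subseteq X$ open, the extension by zero of $\mathbf Z_V$ corresponds to the ideal $\mathfrak a_V$ of functions supported in $V$. Cohomology on $V$ is computed by $\operatorname{Ext}^*(\mathfrak a_V,-)$. So it suffices to show that $\operatorname{pd}\mathfrak a_V\le m$ whenever $V$ is a union of at most $\aleph_m$ compact open sets.

If $m=0$, then $V$ is a disjoint union of compact open sets, and $\mathfrak a_V$ is a direct sum of projective modules.

If $m>0$, enumerate the compact open sets in type $\omega_m$, allowing repetitions. Let $V_\alpha$ be the union of those with index $<\alpha$. The ideals $\mathfrak a_{V_\alpha}$ form a continuous exhaustive filtration of $\mathfrak a_V$. By induction each has projective dimension $\le m-1$, so the successive quotients have projective dimension $\le m$. Auslander's lemma [Au, Proposition 3] says that a module with a continuous well-ordered filtration whose successive quotients have projective dimension $\le m$ itself has projective dimension $\le m$. This proves the vanishing assertion.

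Finally, suppose that $U$ has infinite weight $\lambda$. It has at most $\lambda$ compact open subsets, and they form a Leray cover. Each Čech cochain group with coefficients in $\mathbf F_2$ has size at most $\lambda^\lambda=2^\lambda$. ∎

## 4. Proof of Theorem 3

Let $\theta$ be an involution of a profinite set $Y$, and let $q\colon Y\to X=Y/\theta$ be the quotient. Put $B=\mathscr C(Y,\mathbf F_2)$, so that $B^\theta=\mathscr C(X,\mathbf F_2)$. The inclusion $B^\theta\to B$ is faithfully flat, since $q$ is surjective and every module over a Boolean ring is flat.

Let $j\colon U\hookrightarrow X$ be the image of the set of non-fixed points. It is open, and $q$ restricts to a double cover of $U$. Let $w\in H^1(U;\mathbf F_2)$ be its class.

**Lemma 4.1.** *For $m\ge1$, the map $B^\theta\to B$ is descendable of index $\le m$ if and only if $w^m=0$.*

*Proof.* Modules over $B^\theta$ are equivalent, compatibly with tensor products, to sheaves of $\mathbf F_2$-vector spaces on $X$. The module $B$ corresponds to $q_*\mathbf F_2$. Checking stalks gives an exact sequence
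$$0\to\mathbf F_2\to q_*\mathbf F_2\xrightarrow{1+\theta}j_!\mathbf F_2\to0.$$
Over $U$, the local sections mapping to $1$ are the indicator functions of a single sheet. They form the torsor given by the double cover, so the restricted extension has class $w$.

The homotopy fibre is $I=j_!\mathbf F_2[-1]$, and $I^{\otimes m}=j_!\mathbf F_2[-m]$. Under the adjunction isomorphism
$$\operatorname{Hom}(j_!\mathbf F_2[-m],\mathbf F_2)=H^m(U;\mathbf F_2),$$
the map $I^{\otimes m}\to\mathbf F_2$ therefore corresponds to $w^m$. ∎

If $|B|\le\aleph_n$ with $n$ finite, then $U$ has weight at most $\aleph_n$. Hence $w^{n+1}=0$ by Theorem 2(c), and the index is at most $n+1$.

Conversely, for $1\le n\le\omega$, take $U$ and one of the classes $w$ from Theorem 2(b). Let $Y$ be the one-point compactification of the double cover classified by $w$. It is profinite of weight $\aleph_n$, so $|B|=\aleph_n$. The deck transformation extends to an involution whose only fixed point is $\infty$. By Lemma 4.1, the index is $n+1$ if $n$ is finite, and the map is not descendable if $n=\omega$. ∎

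## 5. Proof of Theorem 4

This section is independent of the preceding ones, although it again uses one cardinal for each cohomological degree. We transfer the counterexample of Dugger, Hollander and Isaksen [DHI, Appendix A] to profinite sets.

### 5.1. An obstruction to hypercompleteness

Suppose that an $\infty$-topos has subobjects $Z_n,Z_{n,0},Z_{n,1}$ of its terminal object, for $n\ge0$, such that
$$Z_{n,0}\cup Z_{n,1}=Z_n,\qquad Z_{n,0}\cap Z_{n,1}=Z_{n+1}.\tag{1}$$
A union of two subobjects is their pushout over the intersection. So there are Mayer–Vietoris maps $\Sigma^\infty_+Z_n\to\Sigma\Sigma^\infty_+Z_{n+1}$ of sheaves of spectra. Put
$$C(Z)=\operatorname*{colim}_n\ \Sigma^n\Sigma^\infty_+Z_n.$$
This object is $k$-connective for every $k$, because $k$-connective objects are closed under colimits. Hence it is zero if the $\infty$-topos is hypercomplete. Its formation commutes with inverse image functors.

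Let $\Omega=\mathbf N\times\{0,1\}$, with open sets $\varnothing$ and
$$W_n=\{(m,\varepsilon):m\ge n\},\qquad
W_{n,\varepsilon}=\{(n,\varepsilon)\}\cup W_{n+1}.$$
These satisfy (1). The next lemma is a form of the example in [DHI].

**Lemma 5.1.** *The sheaf of spectra $C(W)$ on $\Omega$ is nonzero.*

*Proof.* For $O\subseteq\Omega$ open, let $G(O)$ be the chain complex over $\mathbf F_2$ with a basis element $e_{m,\varepsilon}$ in degree $m$ for each $(m,\varepsilon)\in O$. Set
$$de_{m,\varepsilon}=e_{m-1,0}+e_{m-1,1},$$
reading symbols outside $O$ as zero. The restriction maps are the coordinate projections. Each $G(W_{n,\varepsilon})$ is acyclic, whereas $H_0G(W_0)=\mathbf F_2$.

The only nonmaximal covering sieves are the empty sieve on $\varnothing$ and, for each $n$, the sieve on $W_n$ generated by $W_{n,0}$ and $W_{n,1}$. We have $G(\varnothing)=0$ and exact sequences of complexes
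$$0\to G(W_n)\to G(W_{n,0})\oplus G(W_{n,1})\to G(W_{n+1})\to0.$$
Thus $G$ defines a sheaf of spectra. The middle terms are acyclic, so the connecting maps $\Sigma^{-1}G(W_{n+1})\to G(W_n)$ are equivalences. Therefore
$$\operatorname{map}(C(W),G)\simeq\lim_n\Sigma^{-n}G(W_n)\simeq G(W_0)\not\simeq0.\qquad∎$$

### 5.2. A profinite configuration

Let $R=\mathbf F_2[t_i:i<\omega_\omega]$. Let $\widehat R$ be the ring of all formal sums of monomials, with the product topology on coefficients. Each monomial has finitely many factorizations, so $\widehat R$ is a topological ring. Its underlying space is profinite of weight $\aleph_\omega$.

For $J\subseteq\omega_\omega$, let $r_J$ be the ring endomorphism setting $t_i=0$ for $i\notin J$. We apply it coordinatewise to tuples. Note that $r_Jr_L=r_{J\cap L}$. The ring $\widehat R$ is a domain: any two nonzero elements remain nonzero under some $r_J$ with $J$ finite, and $\mathbf F_2[[t_i:i\in J]]$ is a domain.

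Define a profinite set of weight at most $\aleph_\omega$ by
$$X=\big\{(x_m,y_m)_{m\ge0}\in(\widehat R^2)^{\mathbf N}:
x_0y_0=0,\ \ x_m+y_m=x_{m+1}y_{m+1}\text{ for all }m\big\}.$$
It has closed subsets
$$Z_n=\{x_m=y_m=0\text{ for all }m<n\},$$
$$Z_{n,0}=Z_n\cap\{x_n=0\},\qquad Z_{n,1}=Z_n\cap\{y_n=0\}.$$
On $Z_n$ we have $x_ny_n=0$. Since $\widehat R$ is a domain, these sets satisfy (1).

For $p\in\Omega$, let $E_p\subseteq Z_p$ consist of the points whose coordinates lie in $R$ and are almost all zero. It contains $0$ and is stable under every $r_J$. If $q\in W_p$, then $E_q\subseteq E_p$.

For $p=(n,0)$, projection to $(x_m)_{m>n}$ is a bijection
$$E_p\cong\bigoplus_{m>n}R.\tag{2}$$
Its inverse sets $x_m=0$ for $m\le n$, sets $y_m=0$ beyond the support of $(x_m)$, and solves $y_m=x_m+x_{m+1}y_{m+1}$ by descending recursion. This bijection commutes with every $r_J$. The case $p=(n,1)$ is symmetric.

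### 5.3. Factoring through complete Boolean algebras

Let $E$ be a set of tuples stable under the maps $r_J$. Write $\mathfrak B_n(E)$ for the Boolean algebra of subsets $M\subseteq E$ such that, for some $J$ of size at most $\aleph_n$, membership of $z$ in $M$ depends only on $r_Jz$.

The last step of the next proof adapts the ultrafilter translation argument used to embed $P$-spaces in extremally disconnected spaces; compare Dow and van Mill [DM].

**Lemma 5.2.** *For all $p\in\Omega$ and $n\ge0$, the inclusion $\mathfrak B_n(E_p)\subseteq\mathfrak B_{n+1}(E_p)$ factors, by Boolean homomorphisms, through a complete Boolean algebra.*

*Proof.* By (2), we may replace $E_p$ with the group $V=\bigoplus_{\mathbf N}R$. Give $V$ the group topology in which the subgroups $\ker r_J$, for $|J|\le\aleph_n$, form a neighbourhood basis at zero. The regular open sets form a complete Boolean algebra $\operatorname{RO}(V)$. Members of $\mathfrak B_n(V)$ are clopen, so $\mathfrak B_n(V)$ is a subalgebra of it.

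*Claim.* For every open $M\subseteq V$, there is $J$ with $|J|\le\aleph_{n+1}$ such that $\overline M$ is invariant under translation by $\ker r_J$.

For each $v\in M$, choose a set $N(v)$ of size at most $\aleph_n$, containing the indices of all variables in $v$, such that $v+\ker r_{N(v)}\subseteq M$.

Construct an increasing chain $(J_\alpha)_{\alpha<\omega_{n+1}}$ of sets of size at most $\aleph_n$, starting with $\varnothing$ and taking unions at limits. The set $r_{J_\alpha}(M)$ has size at most $\aleph_n$, because it consists of finitely supported sequences of polynomials in the variables indexed by $J_\alpha$. For each of its elements choose a preimage $v\in M$. Obtain $J_{\alpha+1}$ by adjoining all the corresponding sets $N(v)$ to $J_\alpha$. Put $J=\bigcup_\alpha J_\alpha$.

Suppose that $a\in\overline M$ and $r_Jb=r_Ja$. Given $L$ with $|L|\le\aleph_n$, we must find a point of $M$ in $b+\ker r_L$. By regularity of $\omega_{n+1}$, there is $\alpha$ with $L\cap J\subseteq J_\alpha$. Since $a\in\overline M$, we have $r_{J_\alpha}a\in r_{J_\alpha}(M)$. So there is $v\in M$ with
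$$r_{J_\alpha}v=r_{J_\alpha}a=r_{J_\alpha}b,\qquad N(v)\subseteq J.$$
Set $z=v+(b-r_Jb)$. Then $z\in M$, because $b-r_Jb\in\ker r_J\subseteq\ker r_{N(v)}$. As $v=r_Jv$, we also have
$$r_L(z-b)=r_{L\cap J}(v-b)=0.$$
This proves the claim.

If $M$ is regular open, then $M=\operatorname{int}\overline M$ has the same translation invariance. Choose an ultrafilter $u$ of $\operatorname{RO}(V)$ containing all the basic neighbourhoods of zero. Define
$$\varphi(M)=\{v\in V:M-v\in u\}.$$
Translations are automorphisms of $\operatorname{RO}(V)$, so $\varphi$ is a Boolean homomorphism to the power set of $V$. Any translation preserving $M$ preserves $\varphi(M)$. By the claim, $\varphi$ therefore takes values in $\mathfrak B_{n+1}(V)$.

If $M$ is clopen, then $M-v$ is a neighbourhood of zero for $v\in M$, and its complement is one for $v\notin M$. Thus $\varphi(M)=M$, which gives the factorization. ∎

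### 5.4. A diagram of projective spaces

Let $T_{p,k}$ be the Stone space of $\mathfrak B_k(E_p)$. Membership in a clopen subset of $Z_p$ depends on finitely many coefficients. Intersecting with $E_p$ therefore defines, by Stone duality, a map $T_{p,k}\to Z_p\subseteq X$. Each $z\in E_p$ determines a point of $T_{p,k}$ lying over $z$. We take the point determined by $0$ as base point.

For $q\in W_p$ and $l\ge k$, restriction of subsets gives a *canonical map* $T_{q,l}\to T_{p,k}$. Canonical maps preserve base points, lie over $X$, and are closed under composition.

For $p=(n,\varepsilon)$, Lemma 5.2 factors the canonical map as
$$T_{p,n+1}\xrightarrow{a_p}S_p\xrightarrow{b_p}T_{p,n},$$
where $S_p$ is the Stone space of a complete Boolean algebra. By Gleason's theorem [G], such a space is projective: maps from it lift along continuous surjections of compact Hausdorff spaces. The same holds for its clopen subsets. Regard $S_p$ as a space over $X$ through $b_p$, and put $s_p=a_p(0)$.

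For $q=(m,\varepsilon')$ with $m>n$, define $S_q\to S_p$ as the composite
$$S_q\xrightarrow{b_q}T_{q,m}\longrightarrow T_{p,n+1}\xrightarrow{a_p}S_p.\tag{3}$$
Since every $b_pa_p$ is canonical, the maps (3) lie over $X$, send $s_q$ to $s_p$, and are closed under composition.

**Lemma 5.3.** *Some neighbourhood of $s_q$ maps into $Z_p$ if and only if $q\in W_p$.*

*Proof.* If $q\in W_p$, then all of $S_q$ maps into $Z_q\subseteq Z_p$.

Suppose that $q\notin W_p$. By symmetry assume $q=(m,0)$. Then $Z_p\cap Z_q\subseteq Z_{m+1}$, so it suffices to show that no clopen neighbourhood of $s_q$ maps into $Z_{m+1}$.

The preimage under $a_q$ of such a neighbourhood would correspond to a set $M\in\mathfrak B_{m+1}(E_q)$ with $0\in M\subseteq Z_{m+1}$. Choose $J$ of size at most $\aleph_{m+1}$ such that membership in $M$ depends only on $r_J$. Choose $i\in\omega_\omega\setminus J$. Let $z$ have coordinates
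$$y_m=t_i^2,\qquad x_{m+1}=y_{m+1}=t_i,$$
and all other coordinates zero. Then $z\in E_q$ and $r_Jz=0$, so $z\in M$. But $z\notin Z_{m+1}$, a contradiction. ∎

### 5.5. Conclusion of the proof

Since $\kappa>\aleph_\omega$, the space $X$ belongs to $\mathsf{PFin}_\kappa$. For $Y\to X$ in this site, define
$$\Phi(Y)_p=\operatorname*{colim}_{N\ni s_p}\operatorname{Hom}_X(N,Y),$$
where $N$ runs over the clopen neighbourhoods of $s_p$ in $S_p$. The maps (3) give compatible maps $\Phi(Y)_p\to\Phi(Y)_q$ for $q\in W_p$. As $W_p$ is the smallest open neighbourhood of $p$, these data form a sheaf of sets $\Phi(Y)$ on $\Omega$, with the displayed stalks.

The functor $\Phi$ preserves finite limits, because the colimits are filtered. It also sends finite jointly surjective families $(Y_i\to Y)$ to jointly epimorphic families. Indeed, a map $N\to Y$ lifts to $\coprod_iY_i$ by projectivity, and after shrinking $N$ around $s_p$ the lift lands in a single $Y_i$.

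By [L, Proposition 6.2.3.20], a left exact functor from a small site with finite limits to an $\infty$-topos, sending covers to effective epimorphic families, extends to the inverse image functor of a geometric morphism. We thus obtain an inverse image functor
$$\Phi\colon\operatorname{Shv}(\mathsf{PFin}_\kappa)_{/X}
\simeq\operatorname{Shv}\big((\mathsf{PFin}_\kappa)_{/X}\big)
\longrightarrow\operatorname{Shv}(\Omega).$$

The closed sets $Z_n$ and $Z_{n,\varepsilon}$ represent subobjects of the terminal object in the source. They satisfy (1) there, since finite closed covers are covers in the site. Lemma 5.3 says that $\Phi(Z_p)=W_p$ for every $p\in\Omega$. Consequently
$$\Phi(C(Z))\simeq C(W),$$
which is nonzero by Lemma 5.1. So $C(Z)\ne0$, and $\operatorname{Shv}(\mathsf{PFin}_\kappa)_{/X}$ is not hypercomplete. Every slice of a hypercomplete $\infty$-topos is hypercomplete, so Theorem 4 follows. ∎
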